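# Slopes and genera of two-surface knots: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Culler and Shalen proved two inequalities between the boundary slopes and the topology of the strict essential surfaces in a knot exterior, when there are only two such surfaces and the ambient manifold has cyclic fundamental group. We derive both from one elementary estimate for subsurfaces. In the harder inequality, a factor growing faster than every power of a logarithm is replaced by the square of a logarithm, and the restriction on the Euler characteristic is removed.

**AMS Classification.** 57K10; 57K31, 57K32

**Keywords.** Boundary slope, strict essential surface, character variety, action on a tree, cyclic fundamental group

## Introduction

The $(p,q)$ torus knot has genus $(p-1)(q-1)/2$, and its cabling annulus has boundary slope $pq$. For these knots, then, the slope of one surface controls the genus of another. Culler and Shalen [7] discovered that control of this kind persists for knots whose exteriors have only two strict essential surfaces.

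Let $K$ be a non-exceptional two-surface knot in a closed orientable 3-manifold with cyclic fundamental group; the terms are defined in Section 1. Let $F_1$ and $F_2$ be the two surfaces. Write $g_i$, $m_i$ and $\chi_i$ for the genus, number of boundary components and Euler characteristic of $F_i$. Let $q_i$ be the denominator of its boundary slope, and let $\Delta$ be the distance between the two slopes. Assume that the slope of $F_2$ is not the meridian.

The main results of [7] are its Theorems 9.5 and 11.16. The first says that if $g_2\ge2$ then
$$\Big(\frac{q_1}{\Delta}\Big)^2\le \frac{4m_2^2\log_2(2g_2-2)}{g_2-1}.\tag{A}$$
The second, whose proof is considerably harder, says that if $|\chi_2|\ge333$ then
$$\frac{q_1^2}{\Delta}\le 2\psi(|\chi_2|)\,\frac{m_2|\chi_1|}{m_1|\chi_2|},\tag{B}$$
where
$$\psi(x)=12348\Big(6\sqrt{\tfrac{2\ln x}{\ln 7}}+31\Big)(1+\log_2x)\exp\big(1+2\sqrt{2\ln7\,\ln x}\big).$$

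Set $L=\log_2(16|\chi_2|/3)$. Theorems 6.1 and 7.4 below assert, with no restriction on $g_2$ or $\chi_2$, that
$$\Big(\frac{q_1}{\Delta}\Big)^2\le\frac{3Lm_2^2}{|\chi_2|}\qquad\text{and}\qquad \frac{q_1^2}{\Delta}\le 288L^2\,\frac{m_2|\chi_1|}{m_1|\chi_2|}.$$
These imply (A) and (B) with their stated constants.

The underlying strategy is that of [7]. The ideal points of a curve of characters assign multiplicities $N_1$ and $N_2$ to the two surfaces. A theorem from [4], combined with Minkowski's theorem, bounds $N_2/N_1$ from below. Comparing the zeros and poles of the trace of a commutator bounds it from above. The difficulty is to find a commutator in $\pi_1(F_2)$ which crosses $F_1$ few times and comes from a subgroup fixing a long segment in a tree. Three changes make this part short.

First, we use only segments lying on axes of peripheral subgroups. The dual surface then needs to be controlled only on the boundary torus, and a construction of Culler and Shalen recorded in [3, §5.6] and [8, §2.3] does this. No theory of reduced homotopies or folded $I$-bundles is needed.

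Second, we find short commutators by applying the pigeonhole principle to paths in a graph. This replaces the study of bigirth and dual graphs in Sections 8 and 9 of [7].

Third, we cut $F_2$ along closed curves into layers, one for each power of 2. We apply to every layer the estimate that proves (A), and add. This replaces the weighted arc systems, choice of scale and optimization in Sections 10 and 11 of [7]. The layers come from nested subsurfaces which resemble the characteristic subsurfaces of Boyer, Culler, Shalen and Zhang [2], but are simply neighborhoods of graphs with disks filled in.

Sections 2–4 give the foundations, including the reduction to the hyperbolic case. Section 5 proves the estimate for subsurfaces, and Sections 6 and 7 apply it. No result of [7] is assumed. Where we reuse one of its arguments, we say so and give the proof.

## 1 Conventions

**1.1** All 3-manifolds are orientable. A surface in a compact irreducible 3-manifold is *essential* if it is non-empty, properly embedded, two-sided and $\pi_1$-injective, and no component is a sphere or is boundary-parallel.

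A connected essential surface is a *semi-fiber* if it is a fiber over $S^1$, or if it splits the manifold into two twisted $I$-bundles of which it is the $\partial I$-bundle. Its fundamental group is then a normal subgroup, with quotient $\mathbb Z$ or $\mathbb Z/2*\mathbb Z/2$ respectively. An essential surface with no semi-fiber component is *strict*. In a manifold with boundary, every closed essential surface is strict.

**1.2** A *knot manifold* is a compact connected 3-manifold bounded by a torus. The *distance* $\Delta(s,s')$ between two slopes is their geometric intersection number. If the manifold is the exterior of a knot with meridian slope $\mathfrak m$, the *denominator* of $s$ is $\Delta(s,\mathfrak m)$.

**1.3** A *cable space* is a Seifert fibered space over an annulus with one singular fiber. Following [7], a *two-surface knot manifold* is an irreducible knot manifold with at most two isotopy classes of connected strict essential surfaces. It is *exceptional* if it is

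1. Seifert fibered, or
2. the union of a cable space and a twisted $I$-bundle over the Klein bottle along a boundary torus, or
3. obtained from $(\text{pair of pants})\times S^1$ by identifying two boundary tori.

A *non-exceptional two-surface knot* is a knot whose exterior is a non-exceptional two-surface knot manifold.

**1.4** We use two standard facts about surfaces. An essential surface whose components are all isotopic to $F$ is isotopic to a union of parallel copies of $F$ [13, §5]. A family of disjoint essential arcs in a compact surface $F$ with $\chi(F)<0$ has at most $3|\chi(F)|$ parallelism classes.

**1.5** Let $W$ be a compact 3-manifold with universal cover $\widetilde W$. A *sheet* of a surface in $W$ is a component of its preimage in $\widetilde W$.

We call $W$ *hyperbolic* if its interior has a complete hyperbolic metric of finite volume. In that case $W$ has no essential disks or annuli, and we call the components of $\partial\widetilde W$ *boundary planes*. The holonomy lifts to a discrete faithful representation $\rho_0$ of $G=\pi_1(W)$ in $\mathrm{SL}_2(\mathbb C)$. We use the following familiar properties of torsion-free lattices.

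1. If $\operatorname{tr}\rho_0([\gamma,\delta])=2$, then $\gamma$ and $\delta$ have a common fixed point at infinity, and therefore commute.
2. Non-trivial normal subgroups of $G$ are non-abelian.
3. Only the identity preserves an unordered pair of distinct boundary planes.

## 2 Trees and dual surfaces

In this section $W$ is hyperbolic, $B$ is a torus in $\partial W$, and $G=\pi_1(W)$. Disconnected boundary is needed only in Section 3.

**2.1** Write $I_\gamma$ for the trace function of $\gamma\in G$. There is an irreducible curve $X_0$ of $\mathrm{SL}_2(\mathbb C)$-characters, containing the character of $\rho_0$, on which

- $I_\beta$ is non-constant for each non-trivial $\beta\in\pi_1(B)$, and
- the trace functions of elements carried by the other boundary tori are constant.

If $\partial W=B$, we take $X_0$ to be a component of the character variety containing the character of $\rho_0$ [4, Proposition 1.1.1]. In general it is given by Thurston's deformations of the hyperbolic structure which keep the other cusps complete [12, Chapter 5], [10, §4].

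We regard the $I_\gamma$ as functions on the smooth projective model of $X_0$. Their poles lie among the finitely many *ideal points*. We write $\Pi_x$ for the order of pole at $x$, which is zero for a function finite at $x$.

**2.2** For an ideal point $x$, the order of vanishing at $x$ extends to a $\mathbb Z$-valued valuation on a field $k\supset\mathbb C(X_0)$, for which there is a representation $G\to\mathrm{SL}_2(k)$ with traces $I_\gamma$. Thus $G$ acts on the tree $T_x$ of homothety classes of lattices in $k^2$. The action has no inversions and no global fixed point, and $\gamma$ has translation length $2\Pi_x(I_\gamma)$. See [4, §1.2], [8, §2.2] and [11].

The next lemma is the observation made in [7, Proposition 4.4].

**Lemma 2.3** *If $\gamma$ and $\delta$ fix pointwise a segment of length $t\ge1$ in $T_x$, then $I_{[\gamma,\delta]}-2$ vanishes to order at least $t$ at $x$.*

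*Proof.* Let $\pi$ be a uniformizer. The ends of the segment are represented by lattices with bases $(e_1,e_2)$ and $(e_1,\pi^te_2)$. A matrix of determinant 1 which preserves the homothety class of a lattice preserves the lattice. So in the basis $(e_1,e_2)$, the matrices of $\gamma$ and $\delta$ are integral and are upper triangular modulo $\pi^t$. Their commutator is therefore unipotent modulo $\pi^t$. ∎

**2.4** Let $f\colon\widetilde W\to T_x$ be equivariant and transverse to the midpoints of edges. The preimage of the midpoints covers a non-empty surface $S\subset W$, called a *dual surface*. Each sheet of $S$ is mapped to a single midpoint.

Suppose a loop representing $\gamma$ crosses $S$ transversally $\ell$ times. A lift of the loop maps to a path which joins a point of $T_x$ to its $\gamma$-translate and crosses midpoints $\ell$ times. Hence
$$2\Pi_x(I_\gamma)\le\ell.\tag{2.4.1}$$

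Any dual surface can be changed into an essential dual surface by finitely many compressions and deletions of spheres and boundary-parallel components. Each move alters $f$ only over a neighborhood of the disk, ball or product region involved. See [5, §2.3] and [4, §1.3].

**Proposition 2.5** *Each ideal point $x$ has a strict essential dual surface $S_x$ with $\partial S_x\subset B$ and with the following properties.*

1. *If $\pi_1(B)$ fixes a vertex of $T_x$, then $S_x$ is closed.*
2. *Otherwise $\partial S_x\ne\emptyset$, and on each boundary plane over $B$, the successive lines lying over $\partial S_x$ are mapped to the midpoints of the successive edges of a line in $T_x$.*

*Proof.* The stabilizer of a boundary plane is isomorphic to $\mathbb Z^2$, so it either fixes a vertex or acts non-trivially by translations on a line. For the tori other than $B$ it fixes a vertex, by 2.1 and 2.2. Choose one plane over each torus, and map it equivariantly to a fixed vertex or, by an affine map, onto the invariant line. Extend equivariantly to $\partial\widetilde W$, and then to $\widetilde W$ using the contractibility of $T_x$. After a perturbation in the interior we have a dual surface with properties (1) and (2).

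In case (2) no component of such a surface is parallel into $B$. A disk is excluded because the boundary curves are non-trivial. An annulus is excluded because one of its sheets would meet a boundary plane in two lines, and these have different images. A torus is excluded because $\pi_1(B)$ fixes no point. So in case (2) the moves of 2.4 never alter the map over $B$. In neither case do they create boundary curves. They therefore yield an essential surface $S_x$ with the same properties.

Suppose that a component $F$ of $S_x$ is a semi-fiber. The non-trivial normal subgroup $\pi_1(F)$ fixes a point of $T_x$, and hence its whole $G$-orbit, which is unbounded. So it fixes arbitrarily long segments. By Lemma 2.3, $I_{[\gamma,\delta]}\equiv2$ for all $\gamma,\delta\in\pi_1(F)$. This contradicts 1.5(1) and 1.5(2). ∎

In case (2), let $\alpha$ be the class of a component of $\partial S_x$, and let $|\partial S_x|$ be the number of components. Reading off the translation length on the invariant line gives
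$$2\Pi_x(I_\beta)=|\partial S_x|\,|\beta\cdot\alpha|\qquad\text{for }\beta\in\pi_1(B)=H_1(B;\mathbb Z).\tag{2.5.1}$$
The following consequence goes back to [6].

**Corollary 2.6** *There are two connected strict essential surfaces in $W$ whose boundaries are non-empty, lie in $B$, and have different slopes.*

*Proof.* For any primitive $\beta\in\pi_1(B)$, the function $I_\beta$ has a pole at some ideal point $x$. Then case (2) holds, and by (2.5.1) the slope of $S_x$ differs from that of $\beta$. Apply this to an arbitrary slope, and then to the slope obtained. ∎

## 3 Two-surface knot manifolds

This section shows that the slopes in the main theorems are defined and that Section 2 applies. The argument is a condensed form of the relevant part of [7, Theorem 6.7].

**3.1** We quote two results of Klaff and Shalen.

1. Let $T$ be an essential torus in a compact irreducible 3-manifold, and let $F$ be a connected, two-sided, properly embedded surface with boundary, transverse to $T$. Split the manifold along $T$. If all the pieces of $F$ are essential and at least one is strict, then $F$ is strict and essential [9, Proposition 1.3].
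2. Each slope on a boundary torus of a cable space is a boundary slope of a connected essential surface meeting both boundary tori [9, Lemma 2.3].

**Proposition 3.2** *A non-exceptional two-surface knot manifold $M$ is hyperbolic. It has exactly two isotopy classes of connected strict essential surfaces, and these have non-empty boundaries with different slopes.*

*Proof.* By Corollary 2.6 it suffices to prove that $M$ is hyperbolic. Suppose not. Since $M$ is not Seifert fibered, Thurston's geometrization theorem shows that its canonical decomposition into Seifert fibered and hyperbolic pieces involves at least one torus $T$. This torus is a strict essential surface.

Let $W$ be the piece containing $\partial M$. A connected essential surface in $W$ with non-empty boundary contained in $\partial M$ is essential in $M$. It is also strict in $M$, because it misses $T$, whereas the complementary regions of a bounded semi-fiber have free fundamental groups.

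If $W$ were hyperbolic, Corollary 2.6 would therefore give two strict surfaces besides $T$. So $W$ is Seifert fibered. It has at least two boundary tori and is not $T^2\times I$, so it contains an essential vertical annulus $A$ with $\partial A\subset\partial M$. Now $A$ and $T$ are the only connected strict essential surfaces in $M$. In particular, $T$ is the only torus of the decomposition, and $W$ contains no essential torus.

In the base orbifold of $W$, take a regular neighborhood of two boundary circles and an arc joining them. The torus over its frontier is inessential in $W$. Hence the base is a pair of pants without cone points, or an annulus with one cone point. The first possibility is excluded by 1.3(3). So $W$ is a cable space, and $M=W\cup_TW'$ for a single further piece $W'$.

The piece $W'$ contains a connected, bounded, strict essential surface $F'$. If $W'$ is hyperbolic, this follows from Corollary 2.6. If it is Seifert fibered, take an essential vertical annulus. Were this annulus a semi-fiber, $W'$ would be the twisted $I$-bundle over the Klein bottle, which is excluded by 1.3(2).

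By 3.1(2), some connected essential surface $F''\subset W$ meets $\partial M$ and meets $T$ in the slope of $F'$. Glue parallel copies of $F'$ to parallel copies of $F''$ and take a component, replacing it by the frontier of its regular neighborhood if it is one-sided. By 3.1(1) the result is a bounded strict essential surface, so it is isotopic to $A$.

It follows that $F'$ and $F''$ are annuli. Thus $W'$ is Seifert fibered and $F'$ is vertical. The annulus $F''$ is also vertical up to isotopy, since horizontal surfaces in a cable space have negative Euler characteristic. So the fibers of $W$ and $W'$ have the same slope on $T$, and $M$ is Seifert fibered. This is a contradiction. ∎

## 4 Norms and commutators

**4.1** From now on $M$ is a non-exceptional two-surface knot manifold, $G=\pi_1(M)$, and $F_1,F_2$ are the surfaces given by Proposition 3.2. The surface $F_i$ has genus $g_i$, Euler characteristic $\chi_i<0$, and $m_i$ boundary components, of slope $s_i$ and homology class $\pm\alpha_i$. We set
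$$\Delta=\Delta(s_1,s_2),\qquad L=\log_2(16|\chi_2|/3).$$

Each component of each $S_x$ is isotopic to $F_1$ or $F_2$, so case (2) of Proposition 2.5 always holds. Since $s_1\ne s_2$, only one of the two surfaces occurs in a given $S_x$. By 1.4 we may take $S_x$ to consist of $\nu_x$ parallel copies of $F_i$ in a thin collar. We then say that $x$ has *type* $i$.

Let $N_i$ be the sum of the $\nu_x$ over the ideal points of type $i$. Summing (2.5.1) gives
$$\|\beta\|:=2\deg I_\beta=N_1m_1|\beta\cdot\alpha_1|+N_2m_2|\beta\cdot\alpha_2|.\tag{4.1.1}$$
Since $I_{\alpha_1}$ and $I_{\alpha_2}$ are non-constant, $N_1$ and $N_2$ are positive. So both types occur, and Proposition 2.5(2) shows that
$$\text{a sheet of }F_i\text{ meets each boundary plane in at most one line.}\tag{4.1.2}$$

**4.2** The cyclic fundamental group enters only through the following result of Culler, Gordon, Luecke and Shalen [4, Corollary 1.1.4]. Let $\mu$ be a primitive class whose Dehn filling has cyclic fundamental group. Suppose that every connected essential surface with boundary class $\mu$ is a fiber over $S^1$. Then $\|\mu\|\le\|\beta\|$ for all non-zero $\beta\in H_1(\partial M;\mathbb Z)$.

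The two propositions of this section adapt the arguments of [7, Theorems 7.7 and 7.2].

**Proposition 4.3** *Suppose that $M$ is the exterior of a knot in a closed 3-manifold $\Sigma$ with $\pi_1(\Sigma)$ cyclic, and that $s_2\ne\mathfrak m$. Then $q_1=\Delta(s_1,\mathfrak m)$ satisfies*
$$\frac{q_1^2}{\Delta}\le\frac{2m_2}{m_1}\cdot\frac{N_2}{N_1}.$$

*Proof.* We may assume that $q_1\neq0$. Then any connected essential surface $F$ of slope $\mathfrak m$ is a semi-fiber. The normal subgroup $\pi_1(F)$ contains the meridian $\mu$, so $G/\pi_1(F)$ is cyclic and $F$ is a fiber. By 4.2, no non-zero integral class has norm less than $r=\|\mu\|$.

Put $a_i=N_im_i$, and extend the norm to $H_1(\partial M;\mathbb R)$ by (4.1.1). The map $\beta\mapsto(a_1\,\beta\cdot\alpha_1,\ a_2\,\beta\cdot\alpha_2)$ has determinant $\pm a_1a_2\Delta$, so the ball of radius $r$ has area $2r^2/(a_1a_2\Delta)$. By Minkowski's convex body theorem this area is at most 4. Since $r\ge a_1q_1$, we obtain $a_1^2q_1^2\le 2a_1a_2\Delta$. ∎

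**4.4** Let $\mathcal T$ be the tree dual to $F_2$. Its edges are the sheets of $F_2$, and its vertices are their complementary regions in $\widetilde M$. A transverse orientation of $F_2$ orients the edges $G$-invariantly.

The sheets meeting a boundary plane $P$, taken in order, form a bi-infinite edge path in $\mathcal T$. By (4.1.2) no edge is repeated, so this path is a line. We denote it by $\Lambda_P$.

For an integer $t\ge1$, call a subgroup of $G$ *$t$-thick* if it fixes $t$ consecutive edges of some $\Lambda_P$. This property passes to subgroups and conjugates. The group $\pi_1(F_2)$ is 1-thick.

**Proposition 4.5** *Let $\gamma$ and $\delta$ be non-commuting elements of a $t$-thick subgroup. If $[\gamma,\delta]$ is represented by a loop crossing $F_1$ transversally $\ell$ times, then $2tN_2\le\ell N_1$.*

*Proof.* By 1.5(1), the function $\varphi=I_{[\gamma,\delta]}-2$ is not identically zero.

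Let $x$ have type 2. Each of the $t$ invariant sheets of $F_2$ gives $\nu_x$ parallel sheets of $S_x$, each invariant under $\gamma$ and $\delta$. These $t\nu_x$ sheets meet a boundary plane in successive lines. By Proposition 2.5(2), $\gamma$ and $\delta$ fix $t\nu_x$ successive edges of a line in $T_x$. By Lemma 2.3, $\varphi$ has a zero of order at least $t\nu_x$ at $x$.

Let $x$ have type 1. The loop crosses $S_x$ in $\ell\nu_x$ points, so $\Pi_x(\varphi)\le\ell\nu_x/2$ by (2.4.1).

Thus $\varphi$ has at least $tN_2$ zeros and at most $\ell N_1/2$ poles, counted with multiplicity. The numbers of zeros and poles are equal. ∎

## 5 Short commutators

For a finite graph $\Gamma$, let $\chi_-(\Gamma)$ be the sum of $\max(0,-\chi)$ over its components. The following lemma is a variant of the logarithmic bound for the girth of a sparse graph; compare [1]. Its pruning step also appears in [7, Lemma 8.6].

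**Lemma 5.1** *Let $\Gamma$ be a finite graph with $c=\chi_-(\Gamma)\ge1$, whose edges have non-negative lengths with sum $n$. Then the fundamental group of some component contains non-commuting elements whose commutator is represented by a loop of length at most*
$$\frac{6n}{c}\log_2\frac{16c}{3}.$$

*Proof.* Put $\lambda=n/c$, and perform the following moves as long as possible:

- discard a component with $\chi\ge0$;
- remove a vertex of valence 1 together with its edge;
- merge two distinct edges at a vertex of valence 2, adding their lengths;
- remove an open edge of length greater than $\lambda$.

No move increases $\chi_-$. Each move preserves the conditions that $\chi_-\ge1$ and that the total length is at most $\lambda\chi_-$. This is clear for the first three. The last lowers $\chi_-$ by at most 1 and the length by more than $\lambda$. So afterwards the length is strictly less than $\lambda\chi_-$, which forces $\chi_-\ge1$.

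The process ends with a non-empty graph in which all valences are at least 3 and all edges have length at most $\lambda$. This graph has at most $2c$ vertices, and the fundamental groups of its components inject into those of $\Gamma$.

Let $k$ be the least integer with $3\cdot2^{k-1}>4c$, so that $k\le\log_2(16c/3)$. At least $3\cdot2^{k-1}$ reduced paths of $k$ edges start at a given vertex. Hence three of them, $p_1,p_2,p_3$, end at the same vertex. Put $\gamma=p_1\bar p_2$ and $\delta=p_2\bar p_3$, where bars denote reversal. Then
$$\gamma\delta\gamma^{-1}\delta^{-1}=p_1\bar p_3\,p_2\bar p_1\,p_3\bar p_2,$$
and this loop has length at most $6k\lambda$.

Suppose that $\gamma$ and $\delta$ commute. As the group is free, they lie in an infinite cyclic subgroup $\langle z\rangle$. Lift the three paths to the universal covering tree, starting at one vertex $v$. They end at three distinct points of one $\langle z\rangle$-orbit, all at combinatorial distance $k$ from $v$.

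The points of this orbit are equally far from the axis of $z$, and they have distinct projections to it. Their distance from $v$ is thus a strictly increasing function of the distance between their projection and that of $v$. So at most two of them are at distance $k$ from $v$, a contradiction. ∎

**5.2** Isotope $F_1$ and $F_2$ so that they are transverse and their boundaries are straight in a flat structure on $\partial M$. By the usual innermost disk argument, we may also assume that no circle of $F_1\cap F_2$ is null-homotopic. Let $\mathcal A$ be the set of arc components of $F_1\cap F_2$. Then
$$\#\mathcal A=m_1m_2\Delta/2.\tag{5.2.1}$$

Call a compact subsurface $Y\subset F_2$ *admissible* if its frontier consists of homotopically non-trivial simple closed curves in the interior of $F_2$, transverse to the arcs of $F_1\cap F_2$ and disjoint from its circles. No component of $Y$ or of its complement is then a disk. So $Y$ is $\pi_1$-injective and $\chi_2\le\chi(Y)\le0$. Let $n(Y)$ be the number of arc components of $Y\cap F_1$.

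**Proposition 5.3** *If $Y$ is admissible and the fundamental group of each of its components is $t$-thick, then*
$$|\chi(Y)|\,\frac{N_2}{N_1}\le 3L\,\frac{n(Y)}{t}.$$

*Proof.* We may assume that $c=|\chi(Y)|\ge1$. Remove from $Y$ thin open annular neighborhoods of the circles of $Y\cap F_1$. This preserves the hypotheses, and changes neither $\chi(Y)$ nor $n(Y)$.

Now $Y$ has a spine $\Gamma$ crossing each arc of $Y\cap F_1$ exactly once. To obtain it, cut along the arcs, take a spine of each piece, and join these spines by one edge across each arc. Give each edge a length equal to its number of crossings with $F_1$. Then $\chi_-(\Gamma)=c\le|\chi_2|$, and the total length is $n(Y)$.

Lemma 5.1 gives non-commuting elements of a $t$-thick subgroup whose commutator crosses $F_1$ at most $6Ln(Y)/c$ times. Apply Proposition 4.5. ∎

## 6 Slopes and genera I

The first main theorem comes from applying Proposition 5.3 to the whole of $F_2$.

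**Theorem 6.1** *Let $K$ be a non-exceptional two-surface knot in a closed orientable 3-manifold with cyclic fundamental group. Use the notation of 4.1 for its exterior, set $q_1=\Delta(s_1,\mathfrak m)$, and assume that $s_2\ne\mathfrak m$. Then*
$$\Big(\frac{q_1}{\Delta}\Big)^2\le\frac{3m_2^2\log_2(16|\chi_2|/3)}{|\chi_2|}.$$
*In particular, (A) holds if $g_2\ge2$.*

*Proof.* Take $Y=F_2$ and $t=1$ in Proposition 5.3. By (5.2.1),
$$\frac{N_2}{N_1}\le\frac{3Lm_1m_2\Delta}{2|\chi_2|}.$$
Proposition 4.3 now gives the first assertion.

The function $b(c)=3\log_2(16c/3)/c$ is decreasing for $c\ge1$, and $|\chi_2|\ge2g_2-1$. If $g_2=2$, then $b(|\chi_2|)\le b(3)=4$, which gives (A). If $g_2\ge3$, put $u=2g_2-2\ge4$. Then $(16/3)^3\le u^5$, so
$$b(|\chi_2|)\le b(u)\le\frac{8\log_2u}{u}=\frac{4\log_2(2g_2-2)}{g_2-1}.\qquad∎$$

## 7 Slopes and genera II

For the second theorem we apply Proposition 5.3 to pieces of $F_2$ with different values of $t$.

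**7.1** Two straight lines of different slopes meet once. So (4.1.2) implies that
$$\text{a sheet of }F_1,\text{ a sheet of }F_2\text{ and a boundary plane share at most one point.}\tag{7.1.1}$$
In particular, a lift of an arc $a\in\mathcal A$ joins two distinct boundary planes. Hence $a$ is essential in both surfaces.

If a sheet $E$ of $F_2$ meets a boundary plane $P$, let $\sigma_t(E,P)$ be the reduced path of $t$ edges in $\Lambda_P$ which begins by traversing $E$ in its positive direction. Given $a\in\mathcal A$, choose a lift, lying in a sheet $E$ of $F_2$ and joining planes $P$ and $Q$. The *height* of $a$ is
$$h(a)=\sup\{t:\sigma_t(E,P)=\sigma_t(E,Q)\}\in\{1,2,\dots,\infty\}.$$
It does not depend on the lift. We set $1/\infty=0$.

Heights are defined in [7] by means of reduced homotopies, and the first step of the next proof corresponds to [7, Proposition 11.7]. The second step is an observation of Gordon; see [7, Lemma 11.11].

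**Lemma 7.2** *We have $\displaystyle\sum_{a\in\mathcal A}\frac1{h(a)}\le6L|\chi_1|$.*

*Proof.* The set $\mathcal A$ has at most $3|\chi_1|$ parallelism classes in $F_1$. It suffices to show that each class $\mathcal C$ contributes at most $2L$ to the sum. Lift the arcs of $\mathcal C$ to parallel arcs in one sheet of $F_1$. These lifts all join the same two planes $P$ and $Q$, and by (7.1.1) they lie in distinct sheets of $F_2$.

First, at most two arcs of $\mathcal C$ have any given finite height $h$. Indeed, the sheets of $F_2$ just mentioned are edges of $\Lambda_P\cap\Lambda_Q$, which is an interval because $\mathcal T$ is a tree. The sheet of an arc of height $h$ is the $h$-th edge counted from an endpoint of this interval.

Second, no two arcs $a\neq b$ of $\mathcal C$ are parallel in $F_2$. Otherwise $b$ would have a lift joining $P$ to $Q$ in the sheet of $F_2$ containing the chosen lift of $a$. This differs from the chosen lift of $b$, which lies in another sheet. The deck transformation between these two lifts of $b$ would preserve $\{P,Q\}$, contrary to 1.5(3).

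Hence $\#\mathcal C\le3|\chi_2|$ by 1.4. Since each finite height occurs at most twice,
$$\sum_{a\in\mathcal C}\frac1{h(a)}\le2\sum_{j=1}^{2|\chi_2|}\frac1j\le2\log_2(4|\chi_2|)\le2L.\qquad∎$$

**Proposition 7.3** *We have $\displaystyle|\chi_2|\,\frac{N_2}{N_1}\le24L\sum_{a\in\mathcal A}\frac1{h(a)}$.*

*Proof.* Fix a power $R$ of 2, and let $t$ range over $1,2,4,\dots,R$. Let $\Gamma_t$ be the union of $\partial F_2$ with the arcs of height at least $t$. Choose thin regular neighborhoods $U_t$ of $\Gamma_t$ in $F_2$, with $U_{2t}$ in the relative interior of $U_t$. We may assume that $U_t$ misses the circles of $F_1\cap F_2$, and meets each arc of height less than $t$ in two end segments. Let $\Phi_t$ be the union of $U_t$ with its complementary disks.

Every component of $U_t$ meets $\partial F_2$. So a disk bounded by a frontier curve of $U_t$ contains no component of $U_t$, and is one of the complementary disks. It follows that the frontier curves of $\Phi_t$ are homotopically non-trivial. In particular, a disk added to $U_{2t}$ contains none of them, and so lies in $\Phi_t$. Thus
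$$F_2\supset\Phi_1\supset\Phi_2\supset\Phi_4\supset\dots\supset\Phi_R$$
is a chain of admissible subsurfaces with disjoint frontiers.

We claim that the fundamental group of each component of $\Phi_t$ is $t$-thick. This group is carried by a component of $\Gamma_t$. So it preserves a sheet $E$ of $F_2$ and a component $C$ of the preimage of $\Gamma_t$ in $E$. The set $C$ consists of boundary lines of $E$, connected by lifts of arcs of height at least $t$. By the definition of height, $\sigma_t(E,P)$ is the same path for all boundary planes $P$ meeting $C$. The group permutes these planes and fixes the oriented edge $E$, so it fixes this path. This proves the claim.

Cut $F_2$ along the frontiers into the admissible layers
$$Y_0=\overline{F_2-\Phi_1},\qquad Y_t=\overline{\Phi_t-\Phi_{2t}}\quad(t<R),\qquad Y_R=\Phi_R.$$
Their Euler characteristics are non-positive and add up to $\chi_2$. Since $n(Y_0)=0$, Proposition 5.3 with thickness 1 gives $\chi(Y_0)=0$. By the claim, the same proposition applies to $Y_t$ with thickness $t$. Adding these inequalities gives
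$$|\chi_2|\,\frac{N_2}{N_1}\le3L\sum_t\frac{n(Y_t)}{t}.\tag{7.3.1}$$

An arc $a\in\mathcal A$ either lies in $\Phi_t$ or meets it in two end segments. So it meets each layer in at most two arcs. If $t<R$ and $2t\le h(a)$, it misses $Y_t$. The reciprocals of the powers of 2 greater than $h(a)/2$ add up to at most $4/h(a)$. Therefore
$$\sum_t\frac{n(Y_t)}t\le\sum_{a\in\mathcal A}\Big(\frac8{h(a)}+\frac2R\Big).$$
Substitute this into (7.3.1) and let $R\to\infty$. ∎

**Theorem 7.4** *Let $K$ be a non-exceptional two-surface knot in a closed orientable 3-manifold with cyclic fundamental group. Use the notation of 4.1 for its exterior, set $q_1=\Delta(s_1,\mathfrak m)$, and assume that $s_2\ne\mathfrak m$. Then*
$$\frac{q_1^2}{\Delta}\le288\Big(\log_2\frac{16|\chi_2|}3\Big)^2\,\frac{m_2|\chi_1|}{m_1|\chi_2|}.$$
*In particular, (B) holds for every value of $\chi_2$.*

*Proof.* Lemma 7.2 and Proposition 7.3 give $N_2/N_1\le144L^2|\chi_1|/|\chi_2|$. Proposition 4.3 then gives the first assertion.

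For the second, put $c=|\chi_2|\ge1$. The inequality $e^y\ge1+y^2/2$ for $y\ge0$ gives
$$\exp\big(2\sqrt{2\ln7\,\ln c}\big)\ge1+4\ln7\,\ln c\ge1+\log_2c.$$
Since $L\le3(1+\log_2c)$, it follows that $144L^2\le1296(1+\log_2c)^2\le\psi(c)$. ∎

**7.5** The two theorems differ only in how the arcs of intersection are counted. Their proofs show that
$$\frac{q_1^2}{\Delta}\le\frac{6Lm_2}{m_1|\chi_2|}\,\min\Big(\sum_{a\in\mathcal A}1,\ \sum_{a\in\mathcal A}\frac8{h(a)}\Big).$$
The first sum is determined by the boundaries of the two surfaces. The second is controlled, up to a logarithmic factor, by the Euler characteristic of $F_1$.
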